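# One clique suffices: a short proof that the Zombie Infection Model is not monotone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuelsen, Broman and Modée proved that the Zombie Infection Model is not monotone in the graph, in the initial set, or in the bite rate. In particular, on some graph of bounded degree an infinite outbreak is possible at one bite rate and impossible at a higher one. We give a short, self-contained proof of these results in full. The key example consists of one clique, one star and one path.

## 1. Introduction

In the Zombie Infection Model (ZIM), each vertex of a graph $G$ is *susceptible*, a *zombie*, or *dead*. An edge is *active* if it joins a zombie to a susceptible vertex. Along each active edge, the zombie *bites* its neighbour at rate $\lambda$, turning it into a zombie, and is *killed* by it at rate $1$. Initially a finite non-empty set $\Delta$ consists of zombies, and all other vertices are susceptible.

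Write $P_{\lambda,G,\Delta}(y)$ for the probability that a vertex $y\notin\Delta$ is ever bitten. Write $\phi(\lambda,G,\Delta)$ for the probability of an *outbreak*, the event that the number of zombies tends to infinity.

The model appears in the physics literature [1]. Its first rigorous study is by Bethuelsen, Broman and Modée [2], who name their Theorems 2.3 and 2.5 as their main results. These are parts (a)–(c) and (d)–(e), respectively, of the following theorem.

**Theorem.**

**(a)** There are finite graphs $G_1\subset G_2$ and vertices $x,y$ of $G_1$ such that $P_{\lambda,G_1,\{x\}}(y)>P_{\lambda,G_2,\{x\}}(y)$ for every $\lambda>0$.

**(b)** For every $\lambda>1$ there are a finite connected graph $G$, vertices $x,y$, and a set $\Delta$ containing neither, such that $P_{\lambda,G,\Delta}(y)>P_{\lambda,G,\Delta\cup\{x\}}(y)$.

**(c)** There are a finite connected graph $G$, vertices $z,y$, and rates $\lambda_1<\lambda_2$ such that $P_{\lambda_1,G,\{z\}}(y)>P_{\lambda_2,G,\{z\}}(y)$.

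**(d)** For every $\lambda>1$ there are countable connected graphs $G_1\subset G_2$ of bounded degree such that $\phi(\lambda,G_1,\Delta)>0$ and $\phi(\lambda,G_2,\Delta)=0$ for every finite non-empty set $\Delta$ of vertices of $G_1$.

**(e)** There are a countable connected graph $G$ of bounded degree and rates $\lambda_1<\lambda_2$ such that, for every finite non-empty $\Delta$,
$$\phi(\lambda_1,G,\Delta)>0,\qquad \phi(\lambda_2,G,\Delta)=0,$$
and $\phi(\cdot,G,\Delta)$ is continuous on $[0,\infty)$.

### The previous proof

To my knowledge, the only previous proof is that of [2]. Its difficult parts are (b), (c) and (e).

The graph used there for (c) has three cliques, joined by many truncated $3$-regular and $4$-regular trees. The two bite rates lie just on either side of the critical value of the $3$-regular tree. The analysis needs large deviation estimates on complete graphs, a proof that the process on a large clique ends almost instantly, and control of repeated attempts to infect each clique. Its parameters are tuned in seven steps. The resulting bounds are $0.1908$ and $0.1825$, and this gap is amplified to obtain (e). Part (b) uses another graph and a separate argument of the same kind.

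### What is new

Our proof rests on two facts about a large clique, each proved in a paragraph: *its first zombie almost certainly dies, whereas any other given vertex ends up as a zombie with probability at least $(1-1/\lambda)^2$.*

We attach the target $y$ to a vertex $x$ inside the clique. Entering the clique at $x$ then almost certainly protects $y$, and entering elsewhere does not. A single vertex with many leaves blocks the entrance at $x$ unless $\lambda$ is large.

This one construction gives (b), (c) and (e). It needs no estimate of how long the process runs in a clique, no concentration inequality, and no fine tuning of the rates. In (c) it gives probabilities above $0.97$ and below $0.05$, so (e) needs no amplification. Our bite rates and our clique are large, and we do not try to optimise them.

The proof occupies Sections 2–5. Section 6, which is not needed for the Theorem, adds two new results: there can be arbitrarily many phase transitions, and (b) holds on a tree for every $\lambda>0$.

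### Credit

A race between two routes, one of which is blocked for some parameter values, is the scheme of Candellero and Stauffer [3] for a different growth model. So is the passage to an infinite tree of finite tiles. Both ideas are used in [2].

From [2] we also take the two descriptions of the process in Section 2, the comparison with a random walk, the idea that a vertex with many neighbours is better off being bitten late, and the device of adding leaves for (a) and (d).

No result of [2] or [3] is assumed. We use only textbook facts about simple random walk and Galton–Watson processes [4], stated where they are needed.

## 2. Preliminaries

Put $p=\lambda/(1+\lambda)$ and $q=1-p$. Call each bite or kill a *fight*. We use two descriptions of the process.

**Fight by fight.** The next fight takes place on a uniformly chosen active edge. Independently of that choice and of the past, it is a bite with probability $p$ and a kill with probability $q$. So, for as long as there are active edges, the number of zombies follows a random walk with steps $+1$ and $-1$, taken with probabilities $p$ and $q$.

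**Edge variables.** Give each edge $e$ a *clock* $t_e\sim\mathrm{Exp}(1)$, and declare it *open* with probability $p$ and *closed* otherwise, all independently. If $e$ becomes active and remains so for time $t_e$, a fight takes place on it. This fight is a bite if $e$ is open and a kill if $e$ is closed. Each edge is active during at most one time interval and hosts at most one fight. By memorylessness, this is the ZIM with time rescaled by the factor $1+\lambda$.

**Stars.** Take a star with $d$ leaves, with the centre as the only zombie. For $i\le d$, the centre bites at least $i$ leaves with probability $p^i$. By symmetry, a given leaf is bitten with probability
$$s_d=\frac{p+p^2+\dots+p^d}{d}\le\frac{\lambda}{d}.\tag{1}$$
For $\lambda>0$, the sequence $s_d$ is strictly decreasing, $s_1=p$, and $d\,s_d\to\lambda$.

**Proof of (a).** Use the stars with one and two leaves, and the inequality $s_1>s_2$. ∎

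## 3. Two facts about cliques

**Lemma 1 (a typical vertex survives).** *Let $\lambda>1$. Run the ZIM on the complete graph $K_n$ from a single zombie $a$. Then each vertex $x\ne a$ is a zombie in the final configuration with probability at least $(1-1/\lambda)^2$.*

*Proof.* Let $B$ be the total number of bites. The process stops only when there are no zombies or no susceptible vertices. By the gambler's ruin formula, the random walk started at $1$ avoids $0$ forever with probability $1-q/p=1-1/\lambda$. Hence $\mathbb E B\ge (n-1)(1-1/\lambda)$.

There are at most $2n$ fights, and given the past each is $\lambda$ times as likely to be a bite as a kill. So the expected number of kills is $\mathbb EB/\lambda$, and the expected final number of zombies is
$$1+(1-1/\lambda)\,\mathbb EB\ \ge\ 1+(n-1)(1-1/\lambda)^2 .$$
The vertex $a$ contributes at most $1$, and the other $n-1$ vertices contribute equally. ∎

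**Lemma 2 (the first zombie dies).** *Let $\lambda>0$. Consider a finite graph containing a clique $K$ on $n\ge2$ vertices and $D$ further edges, one of which joins $x\in K$ to a leaf $y\notin K$. Start from any configuration in which $x$ is a zombie, while $y$ and the other vertices of $K$ are susceptible. Then $y$ is bitten with probability at most $\varepsilon_n$, where $\varepsilon_n=\varepsilon_n(\lambda,D)\to0$ as $n\to\infty$.*

*Proof.* Fix $1\le J<n$ and let $j\le J$. Just before the $j$th fight, at most $j$ vertices of $K$ are not susceptible. So there are at most $jn+D$ active edges, and if $x$ is still a zombie, at least $n-j$ of them meet $x$. In that case, given the past, the $j$th fight

- kills $x$ with probability at least $q(n-j)/(jn+D)$;
- takes place on $xy$ with probability at most $1/(n-J)$.

For $y$ to be bitten, either one of the first $J$ fights is on $xy$, or $x$ survives all of them. The probability of this is at most
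$$\frac{J}{n-J}+\prod_{j=1}^J\Bigl(1-\frac{q(n-j)}{jn+D}\Bigr).$$
Let $\varepsilon_n$ be the minimum of this bound over $J$. For fixed $J$, the bound tends to $\prod_{j\le J}(1-q/j)$ as $n\to\infty$. This product tends to $0$ as $J\to\infty$, because the harmonic series diverges. ∎

## 4. The finite example

For $\ell,M\ge1$ and $n\ge2$, build a graph $H=H(\ell,M,n)$ as follows. Take a clique $K$ on $n$ vertices, two of which are called $a$ and $x$. Add vertices $z,g,y$ and edges $zg$, $gx$, $xy$. Attach $M$ new leaves to $g$. Finally, join $z$ to $a$ by a new path of $\ell$ edges, the *slow path*.

```
                                   +---------+
      z ---o---o--- ... ---o-------|-- a     |
      |        slow path           |      K  |
      g ---------------------------|-- x     |
     /|\                           +---|-----+
   M leaves                            y
```

There are $D=\ell+M+3$ edges outside $K$. Put
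$$f(\lambda)=P_{\lambda,H,\{z\}}(y),\qquad \delta_\ell=\frac{\ell+2}{2^{\ell+1}}.$$

**Proposition 3.** *For every $\lambda>1$,*
$$f(\lambda)\ \ge\ p^{\ell+2}\,(p-s_{M+1})\Bigl(1-\frac1\lambda\Bigr)^2\ \ge\ 1-\frac{\ell+5}{\lambda}-\frac{\lambda}{M},\tag{2}$$
*and*
$$f(\lambda)\ \le\ \delta_\ell+\frac D\lambda+\varepsilon_n(\lambda,D).\tag{3}$$

*Proof.* We use the edge variables. Let $T$ be the sum of the clocks on the slow path.

*Lower bound.* Let $E$ be the event that

1. the edges of the slow path, $zg$ and $xy$ are open;
2. $gx$ is open, and some closed edge from $g$ to one of its $M$ leaves has a smaller clock than $gx$.

Consider by itself the star formed by $g$, $x$ and the $M$ leaves, started from $g$. There, $x$ is bitten exactly when $gx$ is open and no closed edge has a smaller clock. So condition 2 has probability $p-s_{M+1}$, and
$$\mathbb P(E)=p^{\ell+2}(p-s_{M+1}).$$

Suppose that $E$ occurs. Then $g$ never bites $x$, since a leaf kills it first. The vertices of the slow path other than $a$ meet only open edges and are never killed. Hence the first vertex of $K$ to be bitten is $a$, at time $T$.

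After that, no vertex of $K$ is bitten from outside $K$: the vertex $a$ is no longer susceptible, $g$ never bites $x$, and $y$ cannot become a zombie before $x$ does. No vertex of $K$ is killed from outside either, because the three edges leaving $K$ are open. So from time $T$ on, $K$ evolves exactly as the ZIM on $K$ alone started from $a$. This evolution uses only the edge variables of $K$, which are independent of $E$.

If $x$ ends up as a zombie, it must have bitten $y$. Lemma 1 therefore gives the first inequality in (2). The second follows from $q\le1/\lambda$, from (1), and from $\prod(1-u_i)\ge1-\sum u_i$ for $u_i\in[0,1]$.

*Upper bound.* We have $\mathbb P(t_{zg}+t_{gx}\ge T)=\delta_\ell$. Indeed, when two independent rate-one Poisson processes are merged, this is the probability that at most one of the first $\ell+1$ points comes from the first process. Also, the probability that some edge outside $K$ is closed is at most $Dq\le D/\lambda$.

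If neither event occurs, then $z$ bites $g$, and $g$ bites $x$ before time $T$. So, with probability at least $1-\delta_\ell-D/\lambda$, the first vertex of $K$ to be bitten is $x$. Now apply the strong Markov property at the first time a vertex of $K$ is bitten. Given that this vertex is $x$, Lemma 2 bounds the probability that $y$ is bitten by $\varepsilon_n(\lambda,D)$. This proves (3). ∎

**Proof of (b).** Fix $\lambda>1$. Take $G=H(1,1,n)$ and $\Delta=\{z\}$. The first bound in (2) is positive and does not depend on $n$. By Lemma 2, $P_{\lambda,G,\{z,x\}}(y)\to0$ as $n\to\infty$. Take $n$ large. ∎

**Proof of (c).** Take
$$\ell=7,\qquad \lambda_1=10^3,\qquad M=10^5,\qquad \lambda_2=10^7.$$
For every $n$, inequality (2) gives $f(\lambda_1)\ge1-0.012-0.01$. Inequality (3) gives $f(\lambda_2)\le 9/256+0.0101+\varepsilon_n(\lambda_2,D)$. So for large $n$,
$$f(\lambda_1)>0.97\qquad\text{and}\qquad f(\lambda_2)<0.05.\tag{4}$$
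This proves (c). ∎

## 5. Infinite graphs

A *tile* is a finite connected graph $F$ with a root and a non-empty set of leaves, different from the root, called *exits*. Build an infinite graph $F^\infty$ by starting with one copy of $F$, identifying each exit with the root of a new copy, and repeating forever. This graph is countable and connected, and has bounded degree.

Let $\xi$ be the number of exits bitten in the ZIM on $F$ started from the root, and put $m(\lambda)=\mathbb E\xi$.

**Gluing at a leaf.** Let $v$ be a leaf of a graph $A$. Identify $v$ with a vertex of another graph $B$, and suppose that all of $B$, including $v$, is initially susceptible. Nothing happens in $B$ until $v$ is bitten. Afterwards, the only edge of $A$ at $v$ is never active again. So attaching $B$ does not change which vertices of $A$ are bitten. If $v$ is bitten, then $B$ evolves from that moment as the ZIM on $B$ started from $v$, using its own independent edge variables.

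**Lemma 4.** *For every tile $F$ and every finite non-empty $\Delta$, we have $\phi(\lambda,F^\infty,\Delta)>0$ if and only if $m(\lambda)>1$. Moreover, $\phi(\cdot,F^\infty,\Delta)$ is continuous on $[0,\infty)$.*

*Proof.* First, almost surely, an outbreak occurs if and only if infinitely many vertices are bitten. Necessity is clear. For sufficiency, note that the number of active edges grows at most linearly in the number of fights, so there is no explosion. If $\lambda\le1$, the random walk of Section 2 hits $0$ almost surely, so there are only finitely many fights. If $\lambda>1$, the walk tends to infinity almost surely, so infinitely many fights force an outbreak.

Suppose the process starts from the root of the first copy. By gluing, the bitten exits form a Galton–Watson process with offspring variable $\xi$. Its extinction probability $\rho(\lambda)$ is the smallest solution of $\mathbb E s^\xi=s$ in $[0,1]$. Since $\mathbb P(\xi=0)\ge q>0$, we have $\rho(\lambda)<1$ if and only if $m(\lambda)>1$.

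For general $\Delta$, let $A$ be the union of the first $k$ generations of copies. Choose $k$ so large that $\Delta$ lies in $A$ and contains no exit of the last generation. Let $N$ be the number of these last exits that are bitten in the ZIM on $A$ started from $\Delta$. They are leaves of $A$, so gluing gives
$$\phi(\lambda,F^\infty,\Delta)=1-\mathbb E\bigl[\rho(\lambda)^N\bigr].\tag{5}$$
If all edges of $A$ are open, all these exits are bitten. Thus $\mathbb P(N\ge1)>0$ for $\lambda>0$, and the first claim follows. (At $\lambda=0$, both $\phi$ and $m$ vanish.)

Conditioning on the set of open edges shows that the laws of the bounded variables $\xi$ and $N$ are polynomial in $p$. By (5), it remains to show that $\rho$ is continuous. Write
$$1-\mathbb Es^\xi=(1-s)\,\psi_\lambda(s),\qquad \psi_\lambda(s)=\sum_{j\ge0}\mathbb P(\xi>j)\,s^j.$$
Here $\psi_\lambda(0)<1$, and $\psi_\lambda$ is either constant or strictly increasing on $[0,1]$. So for $s\in[0,1)$,
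$$\rho(\lambda)>s\iff\psi_\lambda(s)<1,\qquad \rho(\lambda)<s\iff\psi_\lambda(s)>1.$$
Both conditions define open sets of $\lambda$ in $[0,\infty)$. Hence $\rho$ is continuous. ∎

**Proof of (d).** Since $d\,s_d\to\lambda>1$, we can fix $d$ with $d\,s_d>1$. Let $F_1$ be the star with $d$ leaves, rooted at its centre, with every leaf an exit. Let $F_2$ be $F_1$ with $L$ more leaves at the centre, which are not exits. The two means are $d\,s_d>1$ and $d\,s_{d+L}\le d\lambda/(d+L)$. The latter is less than $1$ for large $L$. Apply Lemma 4 to $F_1^\infty\subset F_2^\infty$. ∎

**Proof of (e).** Take $H$, $\lambda_1$ and $\lambda_2$ as in (4). Let $F$ consist of two disjoint copies of $H$ and a new root adjacent to both copies of $z$. The exits are the two copies of $y$. This tile is obtained by gluing $H$ to each leaf of a star with two leaves, so
$$m(\lambda)=2s_2\,f(\lambda)=(p+p^2)f(\lambda).$$
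By (4), $m(\lambda_1)>1.9$ and $m(\lambda_2)<0.1$. Apply Lemma 4 to $G=F^\infty$. ∎

This completes the proof of the Theorem.

## 6. Two further results

Candellero and Stauffer [3] remark that their model can be made to have any number of phase transitions. For the ZIM, this follows by placing copies of our example in series.

**Proposition 5.** *For every $k\ge1$ there are a countable connected graph $G$ of bounded degree and rates $\lambda_1<\dots<\lambda_{2k+1}$ such that, for every finite non-empty $\Delta$, the function $\phi(\cdot,G,\Delta)$ is continuous, is positive at $\lambda_j$ for odd $j$, and vanishes at $\lambda_j$ for even $j$.*

*Proof.* Put $\eta=1/(10k)$. Fix $\ell$ with $\delta_\ell<\eta$, and let $\lambda_1=2(\ell+5)/\eta$. For $i=1,\dots,k$ in turn, we choose a graph $H_i=H(\ell,M_i,n_i)$, with corresponding function $f_i$, and two more rates.

- Take $M_i>2\lambda_{2i-1}/\eta$. By (2), $f_i>1-\eta$ on $[\lambda_1,\lambda_{2i-1}]$, whatever $n_i$ is.
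- By (3), we can take $\lambda_{2i}>\lambda_{2i-1}$, and then $n_i$, so large that $f_i(\lambda_{2i})<\eta$.
- Since $f_i(\lambda)\ge p^{|E(H_i)|}$, we can take $\lambda_{2i+1}>\lambda_{2i}$ so large that $f_i>1-\eta$ on $[\lambda_{2i+1},\infty)$.

Identify the vertex $y$ of $H_i$ with the vertex $z$ of $H_{i+1}$, for each $i<k$. By gluing, the process crosses this chain with probability $\prod_i f_i(\lambda)$. This exceeds $0.9$ at the odd-indexed rates and is below $0.1$ at the even-indexed ones. Also $p+p^2>1.9$ at all these rates. Use the chain in place of $H$ in the proof of (e). ∎

Theorem 2.2 of [2] states that the ZIM on a tree is monotone between initial sets $\Delta_1\subset\Delta_2$, provided some connected set lies between them. Question 1 of [2] asks whether such conditions can be weakened. The next example shows that this one cannot be dropped altogether.

**Proposition 6.** *Statement (b) holds for every $\lambda>0$, with $G$ a tree.*

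*Proof.* Take a path $u,w,x,y$ and attach $k$ further leaves to $x$. Let $\Delta$ consist of $u$ and these $k$ leaves.

Suppose that $x$ is a zombie and $y$ is susceptible. The probability that $y$ will be bitten is $s_1$ if $w$ is not susceptible, and $s_2$ if $w$ is susceptible and $u$ is dead. Call it $\alpha$ if $w$ is susceptible and $u$ is a zombie. Thus $\alpha=P_{\lambda,G,\Delta\cup\{x\}}(y)$. Put $\beta=ps_1+qs_2>s_2$. Conditioning on which of $xy$, $xw$, $uw$ hosts the first fight gives
$$3\alpha=p+ps_1+\beta=2s_2+\beta.$$
So $\alpha<\beta$, and neither number depends on $k$.

Now start from $\Delta$. Let $C$ be the event that a fight takes place on $uw$ while $x$ is still susceptible. This may be the very first fight, so $\mathbb P(C)\ge1/(k+1)$. On $C$, put $W=s_1$ if that fight is a bite and $W=s_2$ if it is a kill. Off $C$, put $W=\alpha$. Then $\mathbb EW=\alpha+(\beta-\alpha)\mathbb P(C)$.

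If $x$ is bitten, then at that moment the conditional probability that $y$ will be bitten is $W$. The vertex $x$ is certainly bitten if one of its $k$ edges to $\Delta$ is open. Hence
$$P_{\lambda,G,\Delta}(y)\ \ge\ \mathbb EW-q^k\ \ge\ \alpha+\frac{\beta-\alpha}{k+1}-q^k,$$
which exceeds $\alpha$ for large $k$. ∎

## References

[1] A. Alemi, M. Bierbaum, C. Myers and J. Sethna, *You can run, you can hide: The epidemiology and statistical mechanics of zombies*, Phys. Rev. E **92** (2015), 052801.

[2] S. A. Bethuelsen, E. Broman and S. Modée, *The Zombie Infection Model*, arXiv:2607.29409 (2026).

[3] E. Candellero and A. Stauffer, *First passage percolation in hostile environment is not monotone*, Electron. J. Probab. **29** (2024), Paper No. 85.

[4] R. Durrett, *Probability: Theory and Examples*, 5th ed., Cambridge University Press, 2019.
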